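# A switching proof of the fractional generalized Tuza bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the fractional $(r-1)$-cover number of an $r$-uniform hypergraph is at most $\frac{r+1}{2}$ times its $(r-1)$-matching number. We give a simpler proof, which avoids linear programming duality. We write down a fractional cover using a uniformly random maximum matching, and verify it with a single swap.

## 1. Introduction

Let $r\ge2$. An *$r$-graph* $H$ is a family of $r$-subsets, called *edges*, of a finite vertex set. Call a set of $r-1$ vertices a *face*. In this note a *matching* is a set of edges no two of which contain a common face, and $\nu(H)$ is the maximum size of a matching. A *fractional cover* gives nonnegative weights to the faces so that the faces of each edge have total weight at least $1$. The minimum total weight of a fractional cover is $\tau^*(H)$.

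**Theorem (Wang [8]).** *Every $r$-graph $H$ with $r\ge2$ satisfies*
$$\tau^*(H)\le\frac{r+1}{2}\,\nu(H),$$
*with equality for the complete $r$-graph on $r+1$ vertices.*

**Previous results.** Generalizing Tuza's conjecture on triangles [7], Aharoni and Zerbib [1] conjectured that there is always an integral cover of weight at most $\lceil\frac{r+1}{2}\rceil\nu(H)$. Krivelevich [5] proved $\tau^*\le2\nu$ when $H$ consists of the triangles of a graph, and Aharoni and Zerbib proved $\tau^*\le(r-1)\nu$ for $r\ge3$. Basit, McGinnis, Simmons, Sinnwell and Zerbib [2] lowered the constant to $8/3$ for $r=4$ and to slightly below $3r/4$ for $r\ge5$. Wang [8] obtained the sharp constant. I know of no other proof of the sharp bound.

**What is new.** The theorem is Wang's. The contribution of this note is a direct construction of a cover of weight at most $\frac{r+1}{2}\nu(H)$, with a short verification that uses no outside result. Section 3 compares the two proofs and credits the borrowed ideas.

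## 2. The proof

We use $+$ and $-$ for adding and deleting one element. Observe that

$$\text{if $N+a$ and $N+b$ are distinct maximum matchings, then $a\cap b$ is a face,}\tag{1}$$

since otherwise $N+a+b$ would be a larger matching. A *substitute* for an edge $e$ of a maximum matching $M$ is an edge $g\notin M$ such that $M-e+g$ is a matching.

**The cover.** Choose a maximum matching $M$ uniformly at random. Each $e\in M$ puts one token on each of its $r$ faces. If $e$ has substitutes, it also picks one of them, $g$, uniformly at random, and puts an extra token on the face $e\cap g$.

Give each face a weight equal to half its expected number of tokens. The total weight is at most $\frac{r+1}{2}\nu(H)$.

**Verification.** Fix an edge $f$, and let $X$ be the number of tokens on its faces. We must show that $\mathbb E X\ge2$. Since $M$ is maximal, $X\ge1$ always, so
$$\mathbb E X-2\ \ge\ (r-1)\Pr(X=r+1)-\Pr(X=1).\tag{2}$$

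Let $B$ be a value of $M$ for which $X=1$ can occur. Then $f\notin B$, as $r\ge2$, and $f$ shares a face with exactly one edge $e\in B$. So $f$ is a substitute for $e$.

For $X=1$ to occur, $e$ must pick a substitute $g$ that misses some vertex $u\in e\cap f$, as otherwise $e\cap f$ gets two tokens. By (1), $g$ shares a face with each of $e$ and $f$. These faces must be $e-u$ and $f-u$, so $g=(e\cup f)-u$. Hence at most $|e\cap f|=r-1$ picks give $X=1$.

Now swap $e$ for $f$. The matchings $B$ and $B-e+f$ are equally likely. Also, $e$ has as many substitutes in the first as $f$ has in the second, namely one less than the number of maximum matchings containing $B-e$. Therefore
$$\Pr(M=B\text{ and }X=1)\ \le\ (r-1)\Pr(M=B-e+f\text{ and }f\text{ picks }e).$$
The event on the right implies $X=r+1$. These events are disjoint for different $B$, since replacing $f$ by its pick recovers $B$. Summing over $B$ gives
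$$\Pr(X=1)\le(r-1)\Pr(X=r+1),$$
and so $\mathbb E X\ge2$ by (2).

**Equality.** In the complete $r$-graph on $r+1$ vertices any two edges share a face, so $\nu=1$. Each face lies in two edges, so adding the $r+1$ covering constraints gives $2\tau^*\ge r+1$. $\qquad\blacksquare$

## 3. Comparison and credit

Wang's proof has four steps.

1. Strong linear programming duality replaces the cover by a fractional matching $y$.
2. Among the maximum matchings, one is chosen to maximize its $y$-weight.
3. A lemma uses both maximality properties to bound the total weight of the substitutes for $e$ by $1+(r-2)y_e$.
4. The edges of $H$ are split into three classes, and a weighted double count is combined with the lemma.

The proof above needs no duality, no weights on the edges, no second optimization and no partition of $H$. It checks the definition of a fractional cover at one edge, by one swap. It also exhibits the cover, whereas duality gives only its existence. The cover depends on $H$ alone, so it is invariant under all automorphisms of $H$.

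Several ingredients are known.

- Putting weight $\frac12$ on the faces of the edges of a maximum matching, and observation (1), appear in [2, Section 2.1]. The same exchange is used by Wang [8], and by Chan and Lau [3] for a stronger linear relaxation of hypergraph matching.
- The deduction $g=(e\cup f)-u$ is the three-edge case of the familiar description of families in which any two edges share a face. Versions of that description are used in [2] and [8].
- Swapping one element into a uniformly random maximum independent set comes from Reed's proof of the fractional colouring bound $\chi_f\le(\Delta+1+\omega)/2$. See [6, Chapter 21] and [4, Section 2].

In Reed's argument the swap loses a factor that grows with the clique number. Here that factor would be unbounded, because arbitrarily many edges may share a face. The new ingredient is the extra token placed towards a random substitute. It reduces the factor to $r-1$, which is exactly the surplus of an edge that holds $r+1$ tokens and needs only two.
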